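\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remarks}
\numberwithin{equation}{section}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\V}{\mathcal V}
\newcommand{\kin}{\operatorname{in}}
\newcommand{\kout}{\operatorname{out}}
\newcommand{\Need}{\operatorname{Need}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\fin}{\operatorname{fin}}
\newcommand{\free}{\mathsf{free}}
\newcommand{\need}{\mathsf{need}}
\newcommand{\wait}{\mathsf{wait}}
\newcommand{\done}{\mathsf{done}}

\begin{document}

\title[Recognizing residually small varieties]{Recognizing residually small and residually finite varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
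We determine the complexity of the residual bound of a finite algebra of finite signature. For the variety it generates, having a finite residual bound is $\Sigma^0_2$-complete, residual smallness is $\Pi^0_2$-complete, and residual finiteness and residual countability are $\Pi^1_1$-complete. This refutes both parts of Willard's conjecture that residual largeness and the existence of a finite residual bound are recursively enumerable properties.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{taylor}, Walter Taylor studied the varieties whose subdirectly irreducible members have bounded cardinality. For a finite algebra $\m A$, let $\kappa(\m A)$ be the least cardinal that exceeds the size of every subdirectly irreducible member of the variety $\V(\m A)$ generated by $\m A$. Put $\kappa(\m A)=\infty$ if there is no such cardinal. By \cite{taylor,mckshe}, $\kappa(\m A)$ is finite or is one of
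\[
\omega,\qquad \omega_1,\qquad (2^\omega)^+,\qquad \infty.
\]
The four cuts in this list have names. The variety \emph{has a finite residual bound} if $\kappa(\m A)<\omega$. It is \emph{residually finite} if $\kappa(\m A)\le\omega$, \emph{residually countable} if $\kappa(\m A)\le\omega_1$, and \emph{residually small} if $\kappa(\m A)<\infty$. If $\kappa(\m A)=\infty$, it is \emph{residually large}. The first of these properties is the hypothesis of the finite basis theorem for varieties with a difference term \cite{ksw2016,ksw2022}.

Ralph Freese and Ralph McKenzie showed that the four properties coincide when $\V(\m A)$ is congruence modular, and that they can be read from the commutator operations of the subalgebras of $\m A$ \cite{fremck}. The search for a characterization of residual smallness for arbitrary finite algebras is known as the RS problem; see \cite[Chapter~10]{hobmck}. McKenzie proved that $\kappa(\m A)$ is not computable \cite{mck1996}, and that ``$\kappa(\m A)<\omega$'' and ``$\kappa(\m A)=\infty$'' are recursively inseparable \cite{mck2000}.

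These theorems leave room for a characterization by finite witnesses. A variety might be residually large exactly when it contains one of an effectively given list of finite configurations, and configurations that force residual largeness were found in \cite{hobmck,kkv,kk}. In \cite[Section~1]{willard}, Ross Willard records the expectation that a solution of the RS problem would show residual largeness to be recursively enumerable. He conjectures that both ``$\kappa(\m A)=\infty$'' and ``$\kappa(\m A)<\omega$'' are recursively enumerable properties of $\m A$. For congruence meet-semidistributive varieties he proves the second assertion and reports a proof of the first by McKenzie. In that setting residual finiteness is also recursively enumerable, because it implies a finite residual bound \cite{keawil}.

We show that both parts of the conjecture are false, and we find the exact complexity of all four properties. Algebras are given by their operation tables, and completeness refers to many-one reductions.

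\begin{thm}\label{thm:main}
For finite algebras $\m A$ of finite signature,
\begin{enumerate}
\item ``$\V(\m A)$ has a finite residual bound'' is $\Sigma^0_2$-complete;
\item ``$\V(\m A)$ is residually finite'' is $\Pi^1_1$-complete;
\item ``$\V(\m A)$ is residually countable'' is $\Pi^1_1$-complete;
\item ``$\V(\m A)$ is residually small'' is $\Pi^0_2$-complete.
\end{enumerate}
\end{thm}

Thus neither residual smallness nor residual largeness can be characterized by the existence of a finite, mechanically checkable witness. Residual finiteness is not even an arithmetical or hyperarithmetical property of the operation tables.

Some ingredients of the proof have precedents. Storing a computation in the coordinates of a direct power is McKenzie's method \cite{mck1996}. Mikl\'os Mar\'oti used a machine to control the existence of terms that correct one erroneous argument \cite{maroti}. Our families of ``links'' with disjoint defects resemble the essential relations of Libor Barto and Alexandr Kazda \cite{barkaz}.

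\section{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

We encode nondeterministic Turing machines that have one extra instruction, called a request. A request does nothing to the tape, but we will count how often it occurs.

\begin{df}\label{df:machine}
A \emph{machine} $M$ has a finite set $Q$ of states, an initial state $q_0$, and a finite alphabet $\Gamma$ containing an endmarker $\#$ and a blank $\square$. Its tape has cells $0,\dots,n$, and its head scans a cell $h$. Initially $n=h=0$ and cell $0$ contains $\#$. Each state $q$ carries one of the following instructions.
\begin{itemize}
\item \emph{Halt.}
\item \emph{Choose:} pass to either of two given states $q'$, $q''$.
\item \emph{Write:} replace the scanned symbol $a$ by $w(q,a)$ and pass to the state $\delta(q,a)$.
\item \emph{Right:} increase $h$ by $1$ and pass to a given state $q'$.
\item \emph{Rewind:} set $h=0$ and pass to $q'$.
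\item \emph{Extend:} append a blank cell, move the head to it, and pass to $q'$.
\item \emph{Request:} pass to $q'$.
\end{itemize}
A \emph{run} is a finite or infinite sequence of steps from the initial configuration; it need not be maximal. We consider only machines with these properties:
\begin{enumerate}
\item[(M1)] No run erases $\#$, writes $\#$ in another cell, moves right when $h=n$, or extends when $h<n$.
\item[(M2)] Every infinite run contains infinitely many extensions.
\item[(M3)] The first three instructions executed are requests.
\end{enumerate}
For a run $\rho$, let $r_\rho(n)$ be the number of requests made in $\rho$ while the last cell has index at most $n$. This is a nondecreasing function of $n$, and its values are finite by (M2).
\end{df}

The hardness assertions of Theorem~\ref{thm:main} all follow from

\begin{thm}\label{thm:machine}
From a machine $M$ one can compute a finite algebra $\m A(M)$ of finite signature with the following properties.
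\begin{enumerate}
\item If there is a finite bound on the number of requests in a run, then $\kappa(\m A(M))<\omega$.
\item If no run contains infinitely many requests, then $\kappa(\m A(M))\le\omega$.
\item If $r_\rho(c)\ge c+3$ for some run $\rho$, then $\kappa(\m A(M))>2^{c+1}$. If a single run satisfies this inequality for infinitely many $c$, then $\kappa(\m A(M))>2^\omega$.
\item If some run $\rho$ satisfies $r_\rho(n)\ge 3^n+2$ for all sufficiently large $n$, then $\kappa(\m A(M))=\infty$.
\end{enumerate}
\end{thm}

Here is the idea. Each member of the variety has an associated Boolean space $\Omega$. Certain of its elements are links, and each link has a defect, which is a clopen subset of $\Omega$. Large subdirectly irreducible algebras arise when there are many links with pairwise disjoint defects, but no link with empty defect.

The operations can merge links with disjoint defects into a link with empty defect. To do so they must verify that every run of $M$ comes to an end, using up one link at each request. Each link comes with a finite set of keys, and a run may be abandoned when its tape outgrows the keys received so far. A link can have any finite number of keys. An infinite sequence of links therefore supplies an arbitrary sequence of space bounds, and this accounts for the function quantifier in Theorem~\ref{thm:main}\,(2).

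Section~\ref{sec:algebra} defines $\m A(M)$ and reduces Theorem~\ref{thm:machine} to four lemmas, which are proved in Sections~\ref{sec:si}--\ref{sec:sound}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:final}.

\section{Proof of Theorem~\ref{thm:machine}: construction and reduction}\label{sec:algebra}

Fix a machine $M$. We first define a four-sorted algebra $\m A$, with sorts
\begin{align*}
N_0&=\{0,1\}, & F_0&=\{\bot,\top,\free,\need\}\cup\bigl(Q\times\{0,1\}^7\times\Gamma\bigr),\\
K_0&=\{0,1\}^2, & Z_0&=\{\alpha,\beta,\gamma,\wait,\done\}.
\end{align*}
The sorts of any other algebra of this signature are written $N,F,K,Z$. We call the elements of $K$ \emph{keys} and the elements of $F$ \emph{facts}. No operation takes values in $K_0$.

\subsection*{Operations with values in $N_0$}
These are the Boolean algebra operations of $N_0$, the two projections $\kin,\kout\colon K_0\to N_0$, and the characteristic function $[\,\cdot=c]$ of each element $c$ of $F_0$ or $Z_0$. For terms $u,v$, both of sort $F$ or both of sort $Z$, we write $[u=v]$ for $\bigvee_c([u=c]\wedge[v=c])$.

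\subsection*{Operations with values in $Z_0$}
For $z\in Z_0$, $x\in K_0$, $f\in F_0$ and $n\in N_0$, put
\[
z\cdot x=\begin{cases}\done&\text{if $z=\wait$ and $\kin(x)=1$,}\\ z&\text{otherwise,}\end{cases}
\]
\[
g_\alpha(f)=\begin{cases}\done&\text{if $f=\top$,}\\ \alpha&\text{otherwise,}\end{cases}
\qquad
g_\beta(f)=\begin{cases}\done&\text{if $f=\top$,}\\ \beta&\text{otherwise,}\end{cases}
\]
\[
m(f,n)=\begin{cases}
\done&\text{if $f=\free$,}\\
\wait&\text{if $f=\need$,}\\
\alpha&\text{if $f\notin\{\free,\need\}$ and $n=1$,}\\
\beta&\text{if $f\notin\{\free,\need\}$ and $n=0$.}
\end{cases}
\]

\subsection*{Operations with values in $F_0$}
The \emph{restriction} $f|n$ equals $f$ if $n=1$ and $\bot$ if $n=0$. The unary operation $\fin$ is given by
\[
\fin(q_0;u,0,0,0,0,1,0,\#)=\begin{cases}\need&\text{if $u=1$,}\\ \free&\text{if $u=0$,}\end{cases}
\]
and it sends all other elements of $F_0$ to $\bot$.

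The remaining operations are easiest to describe by their action on functions defined on a set $\Omega$. We identify functions $\Omega\to N_0$ with subsets of $\Omega$. For $f\colon\Omega\to F_0$ let
\[
\Need(f)=f^{-1}(\need),\qquad \Def(f)=\Omega\setminus f^{-1}(\{\free,\need\}).
\]
We call $\Def(f)$ the \emph{defect} of $f$. A \emph{goal with state $q$} is a function from $\Omega$ to $\{q\}\times\{0,1\}^7\times\Gamma$. We write it as
\[
\langle q;\,U,W,E,B,T,D,R,\lambda\rangle,
\]
where $U,\dots,R\subseteq\Omega$ and $\lambda\colon\Omega\to\Gamma$. Tape cells will be represented by subsets of $\Omega$, and $\lambda$ will record their contents. The set $D$ is the scanned cell, $R$ is the union of the cells to its right, and $T$ is the union of all cells but the last. New cells must avoid $B$. The sets $W$ and $E$ accumulate the need sets and the defects of the links received, and $U$ is the need set of the link being built.

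Each rule below has the displayed goal as its conclusion, and has at most two goals as premises. The rule is present only when $q$ carries the indicated instruction. Primed letters denote components of premises. Unless stated otherwise, a premise has state $q'$ and has the same remaining components as the conclusion.

\begin{enumerate}
\item[(R1)] \emph{Halt.} There is no premise and no condition.
\item[(R2)] \emph{Choose.} There are two premises, with states $q'$ and $q''$.
\item[(R3)] \emph{Write} (one rule for each $a\in\Gamma$). We require $\lambda=a$ on $D$. The premise has state $\delta(q,a)$, and $\lambda$ is changed to $w(q,a)$ on $D$.
\item[(R4)] \emph{Right.} We require a key $x$ with $D\subseteq\kin(x)$ and $R\cap\kin(x)=\varnothing$. The premise has $D'=R\cap\kout(x)$ and $R'=R\setminus\kout(x)$.
\item[(R5)] \emph{Rewind.} The premise has
\[
D'=(T\cup D\cup R)\cap\lambda^{-1}(\#),\qquad R'=(T\cup D\cup R)\setminus\lambda^{-1}(\#).
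\]
\item[(R6)] \emph{Request.} We require a fact $\ell$ with $\Def(\ell)\cap E=\varnothing$ and $\Need(\ell)\subseteq U$. The premise has $E'=E\cup\Def(\ell)$ and $W'=W\cup\Need(\ell)$.
\item[(R7)] \emph{Extend.} There is no premise. We require $D\cap W=\varnothing$.
\item[(R8)] \emph{Extend.} There are two premises, both with state $q$. We require $D'\cup D''=D$.
\item[(R9)] \emph{Extend.} We require a key $x$ with $D\subseteq\kin(x)\subseteq U$. The premise has
\begin{align*}
B'&=B\cup\kin(x)\cup\kout(x), & T'&=T\cup D,\\
D'&=\kout(x)\setminus(B\cup\kin(x)), & R'&=\varnothing,
\end{align*}
and $\lambda$ is changed to $\square$ on $D'$.
\end{enumerate}

Everything a rule demands can be checked one point of $\Omega$ at a time, so the rule defines an operation of $\m A$ as follows. The arguments are the premises, the key $x$ or fact $\ell$ if there is one, and a fixed number of elements of $N_0$ that code the components of the conclusion. The value is the coded conclusion if the premises have the stated form and all conditions hold. Otherwise the value is $\bot$. This completes the definition of $\m A$.

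\medskip
Let $\V$ be the class of four-sorted algebras with nonempty sorts that satisfy the identities of $\m A$. We pass to one sort in the usual way (cf.\ \cite[Chapter~11]{mckval}). For $\m C\in\V$, the universe of $\widehat{\m C}$ is the product of the four sorts. It has the operation $(y^1,y^2,y^3,y^4)\mapsto(y^1_1,y^2_2,y^3_3,y^4_4)$. For each operation $p$ of $\m C$, from sorts $i_1,\dots,i_k$ to sort $j$, it also has an operation $\widehat p(y,y^1,\dots,y^k)$ that replaces the $j$th coordinate of $y$ by $p(y^1_{i_1},\dots,y^k_{i_k})$. The first operation forces nonempty subuniverses and congruences of $\widehat{\m C}$ to be products over the sorts. Hence the construction commutes with subalgebras, quotients and products, and it preserves congruence lattices. Put $\m A(M)=\widehat{\m A}$. The subdirectly irreducible members of $\V(\m A(M))$ are, up to isomorphism, the algebras $\widehat{\m C}$ with $\m C\in\V$ subdirectly irreducible. From now on we work in $\V$.

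Let $\m C\in\V$. Its sort $N$ is a Boolean algebra, which we identify with the algebra of clopen subsets of its Stone space $\Omega$. For $u$ in $F$ or $Z$, the sets $[u=c]$ partition $\Omega$. For $\sigma\in\Omega$, let $u(\sigma)$ be the element $c$ with $\sigma\in[u=c]$. Define the value of a key at $\sigma$ from $\kin$ and $\kout$, and the value of an element of $N$ by membership. Evaluation at $\sigma$ is a homomorphism $\m C\to\m A$, since each entry of an operation table of $\m A$ is expressed by an identity of sort $N$. Facts are determined by their values, because $\m A$ satisfies
\[
f|[f=f']\approx f'|[f=f']\qquad\text{and}\qquad f|1\approx f.
\]
We may therefore regard $F$ as a set of continuous functions $\Omega\to F_0$ that is closed under the rules. Elements of $K$ and $Z$ need not be determined by their values.

We will also use concrete subalgebras of powers. A \emph{frame} is a subalgebra of some power $\m A^\Omega$ in which $N$ consists of all subsets of $\Omega$, $Z=Z_0^\Omega$, $K$ is nonempty, and $F$ contains the constant function $\top$. In a frame, defects and need sets are taken in the index set $\Omega$.

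\begin{df}
A \emph{link} is a fact $\ell$ such that $\Need(\ell)\subseteq\bigcup_{x\in Y}\kin(x)$ for some finite set $Y$ of keys. A link is \emph{perfect} if its defect is empty.
\end{df}

\begin{lm}\label{lm:si}
Let $\m C\in\V$ be subdirectly irreducible.
\begin{enumerate}
\item If $N$ is finite, then the sizes of all sorts are bounded by an integer that depends only on $M$ and $|N|$.
\item If $|N|>2$, then $\m C$ has no perfect link, but every nonempty clopen set contains the defect of a link.
\end{enumerate}
\end{lm}

\begin{lm}\label{lm:large}
Suppose that a frame has no perfect link, and has $\mu$ links with pairwise disjoint defects. Then $\V$ has a subdirectly irreducible member with $|N|\ge2^\mu$.
\end{lm}

\begin{lm}\label{lm:merge}
Let $\m C\in\V$ and let $\ell_1,\ell_2,\dots$ be a sequence of links with pairwise disjoint defects. Then $\m C$ has a perfect link if either
\begin{enumerate}
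\item the sequence has $s$ terms and no run has more than $s$ requests, or
\item the sequence is infinite and no run has infinitely many requests.
\end{enumerate}
\end{lm}

\begin{lm}\label{lm:frames}
Let $\rho$ be a run. In each of the following cases there is a frame that has no perfect link and has at least $\mu$ links with pairwise disjoint defects.
\begin{enumerate}
\item $r_\rho(c)\ge c+3$ and $\mu=c+1$; or this inequality holds for infinitely many $c$, and $\mu=\omega$.
\item $r_\rho(n)\ge3^n+2$ for all sufficiently large $n$, and $\mu$ is any infinite cardinal.
\end{enumerate}
\end{lm}

\begin{proof}[Proof of Theorem~\ref{thm:machine} from the lemmas]
Let $\m C\in\V$ be subdirectly irreducible with $|N|>2$. If no run has more than $s$ requests, then Lemmas~\ref{lm:si}\,(2) and~\ref{lm:merge} show that $N$ does not have $s$ pairwise disjoint nonempty members. Hence $|N|<2^s$. If no run has infinitely many requests, the same lemmas show that $N$ has no infinite family of pairwise disjoint nonempty members. Hence $N$ is finite. Items~(1) and~(2) now follow from Lemma~\ref{lm:si}\,(1). Items~(3) and~(4) follow from Lemmas~\ref{lm:large} and~\ref{lm:frames}.
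\end{proof}

\section{Proofs of Lemmas~\ref{lm:si} and~\ref{lm:large}}\label{sec:si}

The algebra $\m A$ satisfies $(z\cdot x)\cdot x'\approx(z\cdot x')\cdot x$ and $(z\cdot x)\cdot x\approx z\cdot x$. So we may write $z\cdot Y$ for the result of applying to $z$ all keys in a finite, possibly empty, set $Y$. Every key fixes $g_\alpha(f)$ and $g_\beta(f)$.

\begin{proof}[Proof of Lemma~\ref{lm:si}]
Say that an element of $Z$ has \emph{form} $\alpha$, $\beta$ or $m$ if it can be written as $g_\alpha(f)$, $g_\beta(f)$ or $m(f,n)\cdot Y$ respectively. An element may have several forms. Let $I$ be the set of elements that have at least one. Then $I$ is closed under the action of keys.

\begin{clm}\label{clm:forms}
Let $z,z'\in I$ have the same value at every point. If they have a common form, or if one has form $m$, then $z=z'$.
\end{clm}

\begin{proof}
Suppose that each of $z,z'$ has form $\alpha$ or $m$. Represent them by terms $u,v$ of these forms, with variables in place of $f$, $n$ and the keys. Let $e$ be the term $[u=v]$. Obtain $u^*$ and $v^*$ from $u$ and $v$ by replacing each fact variable $f$ by $f|e$, and each Boolean variable $n$ by $n\vee\neg e$. Under an assignment in $\m A$ that makes $e=1$ we have $u^*=u=v=v^*$. Under any other assignment, $u^*=\alpha=v^*$. Thus $u^*\approx v^*$ holds in $\V$. For the given elements of $\m C$ we have $e=1$, so this identity yields $z=z'$. If each of $z,z'$ has form $\beta$ or $m$, use $n\wedge e$ in place of $n\vee\neg e$.
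\end{proof}

Choose distinct $a,b$ that are related by the monolith of $\m C$. Any congruence that separates $a$ from $b$ is the equality relation.

If $a(\sigma)\ne b(\sigma)$ for some $\sigma\in\Omega$, then $\m C$ embeds in $\m A$ and the lemma holds. This covers the cases $a,b\in N$ and $a,b\in F$. If $a,b\in K$, then partitioning $K$ into $\{a\}$ and its complement, and collapsing each other sort, gives a congruence. In that case $|K|=2$ and the other sorts are singletons. So assume that $a,b\in Z$ have the same value at every point. Put
\[
Z_a=\{z\in Z: z\cdot Y=a\text{ for some }Y\},\qquad K_a=\{x\in K:a\cdot x=a\}.
\]
Since keys act as commuting idempotent maps,
\begin{equation}\label{eq:act}
z\cdot x\in Z_a\quad\Longleftrightarrow\quad z\in Z_a\ \text{ and }\ x\in K_a.
\end{equation}

Suppose that $a$ and $b$ are not both in $I$. We may assume that $a\notin I$ and $b\notin Z_a$. This is clear if one of the two lies in $I$. If neither does, it follows because $a=b\cdot Y$ and $b=a\cdot Y'$ together imply $a=b$. Now $Z_a\cap I=\varnothing$. Partition $Z$ by membership in $Z_a$, partition $K$ by membership in $K_a$, and collapse $N$ and $F$. By \eqref{eq:act} this is a congruence, and it separates $a$ from $b$. Hence every sort has at most two elements.

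It remains to treat $a,b\in I$. By Claim~\ref{clm:forms} we may assume that $a$ has form $\alpha$ and $b$ has form $\beta$. Both then have the value $\done$ everywhere, and both are fixed by all keys.

For Item~(1), take equality on $N$ and $F$. Identify two keys if they have the same values. Identify two elements of $Z$ if they have the same values and both or neither lie in $Z_a$. This is a congruence, by \eqref{eq:act} and because $K_a=K$. It separates $a$ from $b$. So if $|N|=2^k$, then $|K|\le4^k$ and $|Z|\le2\cdot5^k$. Also $|F|\le|F_0|^k$.

For Item~(2), suppose first that $\ell$ is a perfect link. For suitable $Y$, the element $m(\ell,1)\cdot Y$ has the value $\done$ everywhere. By Claim~\ref{clm:forms} it equals both $a$ and $b$, which is impossible.

Now suppose that a nonempty clopen set $H$ contains the defect of no link. Call an element of $I$ \emph{special} if it has the value $\done$ at every point outside $H$. If $m(f,n)\cdot Y$ were special, then $f|\neg H$ would be a link with defect $H$. So no special element has form $m$. No element has both forms $\alpha$ and $\beta$, since it would have the value $\done$ everywhere and would equal both $a$ and $b$. Thus a special element has exactly one form.

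Define $\theta$ to be equality on $K$, and agreement outside $H$ on $N$ and $F$. On $Z$, let $\theta$ relate two distinct elements when they lie in $I$, have the same values outside $H$, and have the same form if they are special. This equivalence relation is compatible with $g_\alpha$, $g_\beta$, $m$, and all operations with values in $N$ or $F$. It is also compatible with the action of keys. Indeed, if $z\in I$ and $z\cdot x$ is special, then $z$ does not have form $m$, so $z\cdot x=z$. Hence $\theta$ is a congruence that separates $a$ from $b$. But $\theta$ identifies $H$ with $\varnothing$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:large}]
Let $\m C_0\le\m A^\Omega$ be the frame, and let $b\in Z_0^\Omega$ be the constant function $\done$. Form $\m C$ by adding a new element $a$ of sort $Z$. Put $a\cdot x=a$ for all keys $x$, put $[a=c]=[b=c]$ for all $c\in Z_0$, and redefine $g_\alpha(\top)$ to be $a$. Leave all other values of operations unchanged. The map $\pi\colon\m C\to\m C_0$ that sends $a$ to $b$ and fixes all other elements is a homomorphism.

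We show that $\m C\in\V$. Let $u\approx v$ be an identity of $\m A$, and fix an assignment in $\m C$. The values of $u$ and $v$ have the same image under $\pi$. It is therefore enough to prove that if $u$ has the value $a$, then so does $v$. Every term of sort $Z$ is obtained by applying key variables to a \emph{head}, which is a variable or begins with $g_\alpha$, $g_\beta$ or $m$. The term has the value $a$ exactly when its head does.

Suppose that one of the two heads is a variable. In $\m A$, assign $\gamma$ to that variable and $\alpha$ to all other variables of sort $Z$. This shows that the other head is the same variable, and we are done.

Otherwise the head of $u$ begins with $g_\alpha$, and the value of $v$ is mapped to $b$ by $\pi$. The head of $v$ cannot be $m(f,n)$, since the value of $f$ would be a perfect link. Nor can it begin with $g_\beta$. For if we assign $\bot$ to all fact variables in $\m A$, then no term takes the value $\top$, so $u$ and $v$ would take the values $\alpha$ and $\beta$. Hence the head of $v$ is $g_\alpha(f)$, where $f$ has the value $\top$. So $v$ has the value $a$. This proves that $\m C\in\V$.

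Let $\theta$ be maximal among the congruences of $\m C$ that separate $a$ from $b$. Then $\m C/\theta$ is subdirectly irreducible. Let $\ell$ be a link, let $H\neq\varnothing$ be its defect, and let $Y$ be a finite set of keys witnessing that $\ell$ is a link. If $H\mathrel\theta\varnothing$, then
\[
a\ \mathrel\theta\ g_\alpha(\top|\neg H)=m(\ell,\Omega)\cdot Y\ \mathrel\theta\ m(\ell,\neg H)\cdot Y=g_\beta(\top|\neg H)\ \mathrel\theta\ b,
\]
which is false. Now consider the $2^\mu$ unions of subfamilies of the given disjoint defects. If two of them were $\theta$-related, we could intersect both with a defect $H$ that occurs in only one and obtain $H\mathrel\theta\varnothing$. So they remain distinct in $\m C/\theta$.
\end{proof}

\section{Proof of Lemma~\ref{lm:merge}}\label{sec:merge}

For each $i$ choose a finite set $Y_i$ of keys with $\Need(\ell_i)\subseteq\bigcup_{x\in Y_i}\kin(x)$. Call a finite run \emph{affordable} if, for every $k$, each initial segment of it with $k$ requests has at most $|Y_1\cup\dots\cup Y_k|$ extensions. The affordable runs form a finitely branching tree. An infinite branch would have infinitely many extensions by (M2), and hence infinitely many requests. Both hypotheses of the lemma exclude this, so the tree is finite by K\"onig's Lemma. Let $t$ be the largest number of requests in an affordable run. The links $\ell_1,\dots,\ell_t$ exist under either hypothesis. Put
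\[
U=\bigcup\{\kin(x):x\in Y_1\cup\dots\cup Y_t\}.
\]

Consider an affordable run with $k$ requests that ends in state $q$, with cells $0,\dots,n$ and with the head on cell $h$. A \emph{layout} for this run consists of distinct keys $x_1,\dots,x_n\in Y_1\cup\dots\cup Y_k$, clopen sets $D_0,\dots,D_n$ (possibly empty), and a continuous map $\lambda\colon\Omega\to\Gamma$. We require that $\lambda$ equal the symbol in cell $i$ throughout $D_i$, and that for $1\le i\le n$,
\begin{equation}\label{eq:layout}
\begin{aligned}
D_{i-1}&\subseteq\kin(x_i), &\qquad D_j\cap\kin(x_i)&=\varnothing\quad\text{if }j\ge i,\\
D_i&\subseteq\kout(x_i), & D_j\cap\kout(x_i)&=\varnothing\quad\text{if }j>i.
\end{aligned}
\end{equation}
The first line implies that the sets $D_i$ are pairwise disjoint. The \emph{goal of the layout} is $\langle q;U,W,E,B,T,D,R,\lambda\rangle$, where
\begin{gather*}
W=\bigcup_{i\le k}\Need(\ell_i),\qquad E=\bigcup_{i\le k}\Def(\ell_i),\qquad B=\bigcup_{1\le i\le n}\bigl(\kin(x_i)\cup\kout(x_i)\bigr),\\
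T=\bigcup_{i<n}D_i,\qquad D=D_h,\qquad R=\bigcup_{i>h}D_i.
\end{gather*}

\begin{clm}\label{clm:layout}
The goal of every layout for an affordable run belongs to $F$.
\end{clm}

\begin{proof}
We use induction on the finite tree, working from longer runs to shorter ones. If $q$ is a halting state, apply (R1).

Suppose that the instruction of $q$ is neither halt nor extend. Then every one-step continuation of the run is affordable. Keep the keys $x_i$ and the sets $D_i$, and in the case of a write instruction change $\lambda$ on $D_h$. This gives a layout for each continuation, and its goal lies in $F$ by induction. These goals are the premises required by the relevant rule among (R2)--(R6). For (R2) and (R3) this is immediate. For (R4), take $x=x_{h+1}$ and use \eqref{eq:layout}. For (R5), recall that only cell $0$ contains $\#$. For (R6), take $\ell=\ell_{k+1}$. Its defect is disjoint from $E$, and its need set lies in $U$ because $k+1\le t$.

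Finally, suppose that the instruction is extend, so that $h=n$. The set $D_n$ misses $\kin(x_1),\dots,\kin(x_n)$. It is therefore the union of $D_n\setminus W$ and the finitely many sets
\[
D_n\cap\kin(x),\qquad x\in(Y_1\cup\dots\cup Y_k)\setminus\{x_1,\dots,x_n\}.
\]
By (R8), it suffices to obtain the goal with $D$ replaced by each of these pieces. For $D_n\setminus W$, use (R7). For $D_n\cap\kin(x)$, note that the existence of the unused key $x$ makes the extended run affordable. Replace $D_n$ by $D_n\cap\kin(x)$, put
\[
x_{n+1}=x,\qquad D_{n+1}=\kout(x)\setminus(B\cup\kin(x)),
\]
and change $\lambda$ to $\square$ on $D_{n+1}$. Conditions \eqref{eq:layout} still hold, so this is a layout for the extended run. Its goal lies in $F$ by induction, and it is the premise required by (R9).
\end{proof}

Apply Claim~\ref{clm:layout} to the empty run, with $D_0=\Omega$ and with $\lambda$ constantly $\#$. The operation $\fin$ turns the resulting goal into the fact that equals $\need$ on $U$ and $\free$ elsewhere. This is a perfect link. \qed

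\section{Proof of Lemma~\ref{lm:frames}}\label{sec:sound}

Write $r$ for $r_\rho$. In both cases of the lemma $\rho$ has at least three steps, so $r(0)\ge3$ by (M3). We build the frames for the two cases together.

\subsection*{Points and keys}
In Case~(1), the keys are named by the positive integers, and a set of keys is \emph{admissible} if it is $\{1,\dots,i\}$ for some $i\ge0$. In Case~(2), fix $e$ such that $r(n)\ge3^n+2$ for all $n\ge e$. The keys are named by the nonzero ordinals below $\mu$. The admissible sets are the sets $\{1,\dots,i\}$ with $0\le i\le e$, together with all finite supersets of $\{1,\dots,e\}$.

Let $\Omega$ consist of the point $o=(\varnothing,0)$ and all pairs $(S,x)$ such that $x\in S$ and both $S$ and $S\setminus\{x\}$ are admissible. For $\sigma=(S,y)\in\Omega$ put $|\sigma|=|S|$. We make each key $x$ an element of $K_0^\Omega$ by setting
\begin{align*}
\kin(x)&=\{(S,y)\in\Omega:x\notin S\text{ and }S\cup\{x\}\text{ is admissible}\},\\
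\kout(x)&=\{(S,y)\in\Omega:y=x\}.
\end{align*}
If $\sigma=(S,y)\in\kin(x)$, write $\sigma x$ for the point $(S\cup\{x\},x)$. The union of two admissible sets is admissible, so
\begin{equation}\label{eq:forced}
\sigma\in\kin(x)\cap\kin(x')\ \text{ and }\ \sigma x'\notin\kin(x)\quad\Longrightarrow\quad x=x'.
\end{equation}

Next we attach a finite set $J(\tau)\subseteq\Omega$ to each point $\tau$. In Case~(1) there is exactly one point of each size. Call $c$ \emph{good} if $r(c)\ge c+3$; thus $0$ is good. Let
\[
J(\tau)=\{\sigma:|\sigma|\le c\},\quad\text{where $c$ is the largest good number with $c\le|\tau|$.}
\]
In Case~(2), for $\tau=(S,y)$, let
\[
J(\tau)=\begin{cases}\{o\}&\text{if }|S|<e,\\ \{(S',y')\in\Omega:S'\subseteq S\}&\text{if }|S|\ge e.\end{cases}
\]

\begin{clm}\label{clm:J}
The following hold for every $\tau\in\Omega$.
\begin{enumerate}
\item[(J1)] $o\in J(\tau)$, and $J(\sigma)\subseteq J(\tau)$ whenever $\sigma\in J(\tau)$.
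\item[(J2)] $|J(\tau)|+2\le r(|\tau|)$.
\item[(J3)] If $\sigma\in J(\tau)\cap\kin(x)$, $\tau\notin\kin(x)$ and $r(|\sigma|)\le|J(\tau)|+1$, then $\sigma x\in J(\tau)$.
\end{enumerate}
\end{clm}

\begin{proof}
Property (J1) is clear. In Case~(1) we have $|J(\tau)|+2=c+3\le r(c)\le r(|\tau|)$, which is (J2). The hypotheses of (J3) give $|\sigma|\le c$ and $r(|\sigma|)<r(c)$. So $|\sigma|<c$ and $\sigma x\in J(\tau)$.

In Case~(2), let $\tau=(S,y)$ and $n=|S|$. If $n<e$, then (J2) holds and (J3) is vacuous, because all values of $r$ are at least $3$. If $n\ge e$, then $|J(\tau)|\le1+n2^{n-1}\le3^n$, which gives (J2). Moreover $\tau\notin\kin(x)$ implies $x\in S$, which gives (J3).
\end{proof}

\subsection*{Facts}
Call a function $f\colon\Omega\to F_0$ \emph{sound} if, for all $\tau\in\Omega$,
\[
f(\tau)=\free\quad\Longrightarrow\quad\Def(f)\cap J(\tau)\ne\varnothing.
\]
In Case~(1), for each $j$ for which there is a good $c\ge j$, choose such a $c$. Let $f_j$ equal $\bot$ at the point of size $j$, $\need$ at the other points of size at most $c$, and $\free$ elsewhere. If $f_j(\tau)=\free$, then $J(\tau)$ contains the point of size $j$, so $f_j$ is sound. Its need set is covered by $\kin(1),\dots,\kin(c+1)$.

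In Case~(2), for each key $x>e$, let
\[
f_x(S,y)=\begin{cases}\need&\text{if }x\notin S,\\ \bot&\text{if }y=x,\\ \free&\text{otherwise.}\end{cases}
\]
If $f_x(S,y)=\free$, then $(S,x)\in\Def(f_x)\cap J(S,y)$, so $f_x$ is sound. Its need set is covered by $\kin(1),\dots,\kin(e)$ and $\kin(x)$.

Let $F$ be generated by these functions and the constant $\top$, where all keys and all subsets of $\Omega$ may be used as arguments of operations. This defines a frame with at least $\mu$ links whose defects are pairwise disjoint.

Finitely many sets $\kin(x)$ cannot cover $\Omega$, since some point $(S,y)$ has all of these keys in $S$. A perfect link would therefore take the value $\free$ somewhere, and so would not be sound. The next claim completes the proof of the lemma.

\begin{clm}\label{clm:sound}
Every member of $F$ is sound.
\end{clm}

\begin{proof}
The \emph{rank} of a fact is the first stage at which it appears in the generation of $F$. Suppose that $f$ is an unsound fact of least rank. Choose $\tau$ such that $f(\tau)=\free$ and $\Def(f)$ misses
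\[
V:=J(\tau)\cup\{\tau\}.
\]
The generators are sound. If $f$ were a restriction of a fact of lower rank, that fact would agree with $f$ on $V$ and would be unsound. The operations defined by (R1)--(R9) never take the value $\free$. Hence $f=\fin(g_0)$ for some $g_0$ of lower rank.

We will follow the run $\rho$ downward through the derivation of $g_0$. Consider a finite initial segment of $\rho$ with $k$ requests that ends in state $q$, with cells $0,\dots,n$ and with the head on cell $h$. Let $g$ be a fact of lower rank than $f$. Say that $g$ \emph{tracks} this segment if its restriction to the set $V$ is a goal $\langle q;U,W,E,B,T,D,R,\lambda\rangle$, and there exist sound facts $\ell_1,\dots,\ell_k$, keys $x_1,\dots,x_n$, and points
\[
\sigma_0=o,\quad\sigma_1=\sigma_0x_1,\quad\dots,\quad\sigma_n=\sigma_{n-1}x_n\qquad\text{in }J(\tau)
\]
that satisfy the following conditions. Here, and for the rest of the proof, all subsets of $\Omega$ occurring in goals and rules are intersected with $V$.
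\begin{enumerate}
\item[(a)] $\tau\notin U$, $W=\bigcup_i\Need(\ell_i)\subseteq U$, and $E$ is the disjoint union of the sets $\Def(\ell_i)$.
\item[(b)] $B=\bigcup_i(\kin(x_i)\cup\kout(x_i))$.
\item[(c)] For $0\le i\le n$, the symbol in cell $i$ is $\lambda(\sigma_i)$. Moreover $\sigma_i\in D$ iff $i=h$, $\sigma_i\in R$ iff $i>h$, and $\sigma_i\in T$ if $i<n$.
\end{enumerate}
The keys $x_i$ are necessarily distinct, and $|\sigma_i|=i$.

The fact $g_0$ tracks the empty segment. Choose $g$ of least rank among the facts that track some segment, and use the notation above. By (a), no $\ell_i$ has the value $\need$ at $\tau$. So either $\tau\in\Def(\ell_i)$, or $\ell_i(\tau)=\free$ and $\Def(\ell_i)$ meets $J(\tau)$. These defects are disjoint on $V$, so (J2) gives
\begin{equation}\label{eq:count}
k\le|V|\le|J(\tau)|+1<r(|\tau|).
\end{equation}
In particular, $\rho$ continues beyond the tracked segment.

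Since $g$ is a goal on $V$, it is neither a generator nor a value of $\fin$. It is not a restriction of a fact of lower rank, since that fact would track the same segment. So $g$ is obtained from facts of lower rank by a rule for the state $q$, and everything this rule demands holds on $V$. We show that either the rule is inapplicable or one of its premises tracks a segment. This will contradict the choice of $g$.

Rule (R1) is inapplicable because $\rho$ continues. For (R2), the premise that matches the next step of $\rho$ tracks the next segment. For (R3), the point $\sigma_h\in D$ forces $a$ to be the scanned symbol, so the premise tracks the next segment. The same conclusion holds for (R5), because every $\sigma_i$ lies in $T\cup D\cup R$ and only $\sigma_0$ is labeled $\#$.

For (R4), we have $h<n$ by (M1). The key $x$ satisfies $\sigma_h\in\kin(x)$ and $\sigma_{h+1}\notin\kin(x)$. By \eqref{eq:forced}, $x=x_{h+1}$. Hence $\sigma_{h+1}$ is the only $\sigma_i$ in $\kout(x)$, and the premise tracks the next segment.

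For (R6), the fact $\ell$ has lower rank than $f$, so it is sound. With $\ell_{k+1}=\ell$, the premise tracks the next segment.

In the remaining cases the next step of $\rho$ is an extension, so $h=n$ and $k=r(n)$. By (J1) and (J2), the set $J(\sigma_n)\cup\{\sigma_n\}$ lies in $V$ and has fewer than $k$ points. It therefore misses the defect of some $\ell_i$. Since $\ell_i$ is sound, $\ell_i(\sigma_n)\ne\free$, and so $\ell_i(\sigma_n)=\need$. Thus $\sigma_n\in D\cap W$, and (R7) is inapplicable.

For (R8), one of $D',D''$ contains $\sigma_n$. The corresponding premise tracks the same segment as $g$.

For (R9), the condition $D\subseteq\kin(x)\subseteq U$ gives $\sigma_n\in\kin(x)$ and $\tau\notin\kin(x)$. By \eqref{eq:count} and (J3), the point $\sigma_{n+1}:=\sigma_nx$ lies in $J(\tau)$. Its first component is $\{x_1,\dots,x_n,x\}$ and its second component is $x$. So it belongs to $\kout(x)$, and by (b) it does not belong to $B\cup\kin(x)$. Hence $\sigma_{n+1}\in D'$, and it is labeled $\square$ in the premise. None of $\sigma_0,\dots,\sigma_n$ lies in $\kout(x)$, so these points lie outside $D'$ and keep their labels. They all lie in $T'=T\cup D$, and $R'=\varnothing$. With $x_{n+1}=x$, the premise tracks the next segment.

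Every case is contradictory, so no unsound fact exists.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:final}

\subsection*{Upper bounds}
The finitely generated free algebras of $\V(\m A)$ are finite and can be computed from $\m A$. Hence one can decide whether a given finite algebra lies in $\V(\m A)$, and whether a given quasi-identity holds in $\V(\m A)$.

A locally finite variety with an infinite subdirectly irreducible member has arbitrarily large finite ones \cite{quack}. So $\kappa(\m A)<\omega$ holds iff there is an $n$ such that every finite subdirectly irreducible member of $\V(\m A)$ has at most $n$ elements. This condition is $\Sigma^0_2$.

By \cite{taylor}, a variety is residually small iff for every principal congruence formula $\varphi$ there is an $n$ such that the variety satisfies
\[
\Bigl(\bigwedge_{1\le i<j\le n}\varphi(y,z,x_i,x_j)\Bigr)\ \longrightarrow\ y=z.
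\]
Here $\varphi(y,z,x_i,x_j)$ asserts that a Maltsev chain of a specified shape places $(y,z)$ in the congruence generated by $(x_i,x_j)$. For fixed $\varphi$ and $n$ the displayed sentence is equivalent to a quasi-identity. So residual smallness is $\Pi^0_2$.

An infinite subdirectly irreducible algebra has a countably infinite subdirectly irreducible subalgebra. To find one, start with a countably infinite set containing a nontrivial pair from the monolith, and close it under the operations and under choices of witnesses for Maltsev chains. For an algebra with universe $\omega$, being a subdirectly irreducible member of $\V(\m A)$ is an arithmetical condition. So residual finiteness is $\Pi^1_1$.

Finally, the subdirectly irreducible members of $\V(\m A)$ are the models of a computable sentence $\psi$ of $L_{\omega_1\omega}$, obtained effectively from $\m A$. Let $\mathsf Q$ be the quantifier ``there exist uncountably many''. Keisler's completeness theorem \cite{keisler} says that a sentence of $L_{\omega_1\omega}(\mathsf Q)$ is valid iff it has a proof in his infinitary calculus. Residual countability is the validity of $\psi\to\neg\mathsf Qx\,(x=x)$. Provability in a computable fragment is given by a positive arithmetical induction, so this condition is $\Pi^1_1$.

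\subsection*{Lower bounds}
We reduce from three standard complete problems \cite{rogers}. Finiteness of the domain of a Turing machine is $\Sigma^0_2$-complete, totality is $\Pi^0_2$-complete, and well-foundedness of a primitive recursive subtree of $\omega^{<\omega}$ is $\Pi^1_1$-complete.

The machines of Definition~\ref{df:machine} can simulate Turing machines. They keep a mark on the last cell, and they move left by marking cells and rewinding. We use three subroutines.
\begin{itemize}
\item \emph{Guess} writes an arbitrary number in unary. It extends the tape at each increment, and it may go on forever.
\item \emph{Simulate} runs a deterministic computation, extending the tape once for each simulated step.
\item \emph{Pay}, when the last cell is $n$, makes $3^n+2$ requests and returns. It counts in base $3$ on a spare track and does not extend the tape.
\end{itemize}
Each machine below begins with three requests, and makes all later requests inside Pay. Each satisfies (M1)--(M3).

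For Item~(1), let $P$ be a Turing machine. Let $M$ guess an input and simulate $P$ on it. If the simulation halts, $M$ pays and halts. If $P$ has finite domain, then the number of requests in a run is bounded. If $P$ has infinite domain, then there are arbitrarily large $c$ for which some run satisfies $r_\rho(c)\ge3^c+2\ge c+3$. By Theorem~\ref{thm:machine}\,(1) and~(3), $\kappa(\m A(M))<\omega$ iff $P$ has finite domain.

For Item~(4), let $M$ guess an input and simulate $P$ on it, paying before each extension made during the simulation. Let $M$ halt if $P$ halts. If $P$ is total, then no run has infinitely many requests, so $\kappa(\m A(M))\le\omega$. If $P$ diverges on some input, then the corresponding run satisfies the hypothesis of Theorem~\ref{thm:machine}\,(4), so $\kappa(\m A(M))=\infty$.

For Items~(2) and~(3), let $\mathcal T$ be a primitive recursive tree. Starting from the empty sequence, $M$ repeats the following round. It guesses a number, appends it to the sequence, and simulates the test for membership in $\mathcal T$. It halts if the test fails and pays if the test succeeds. If $\mathcal T$ is well-founded, then no run has infinitely many requests, so $\kappa(\m A(M))\le\omega$. If $\mathcal T$ has an infinite branch, then the run that follows it pays at infinitely many tape lengths. By Theorem~\ref{thm:machine}\,(3), $\kappa(\m A(M))>2^\omega$, so $\V(\m A(M))$ is not residually countable. \qed

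\begin{rem}
1. The machines used for Item~(1) have no run with infinitely many requests. So it is $\Sigma^0_2$-hard to recognize a finite residual bound even when the variety is promised to be residually finite.

\smallskip
2. Take a member of $\V$ with two keys in which every other sort is a singleton. Its one-sorted version is a two-element algebra whose operations are projections. Thus $\V(\m A(M))$ has no Taylor term, and in particular no difference term. This is consistent with the positive results for congruence modular and congruence meet-semidistributive varieties quoted in the Introduction.
\end{rem}

Varieties with a difference term include both of those classes, and our construction says nothing about them.

\medskip\noindent\textsc{Problem.}
Is residual largeness recursively enumerable for finite algebras that generate varieties with a difference term? Is it recursively enumerable for finite algebras with a Taylor term?

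\end{document}
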